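# A short elementary proof of the Balogh–Solymosi theorem on points in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh and Solymosi proved that there are $n$ points in the plane, no four collinear, among which any $n^{5/6+o(1)}$ include three collinear points. We give a short self-contained proof that uses only pigeonholing, a two-rule greedy procedure and linearity of expectation. It gives the slightly stronger bound $O(n^{5/6}(\log n)^{1/6})$.

## 1. Introduction

Call a set of points *free* if no three of its points are collinear. Let $\alpha(n)$ be the largest integer such that every set of $n$ points in the plane with no four collinear has a free subset of size $\alpha(n)$. Erdős [5] asked for the order of $\alpha(n)$.

**Previous results.** Füredi [6] proved that $\alpha(n)=\Omega(\sqrt{n\log n})$ and $\alpha(n)=o(n)$. The best known upper bound is
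$$\alpha(n)\le n^{5/6+o(1)},$$
due to Balogh and Solymosi [3]. Roche-Newton [9] recently obtained the exponent $4/5$ for a dual problem about lines. As he explains, his construction contains many parallel lines and does not improve the bound on $\alpha(n)$.

The proof in [3] combines the hypergraph container theorem [1, 10] with a supersaturation lemma. That lemma counts the collinear triples in large subsets of a cubic grid, and is proved using the prime number theorem. The simplest account I know is by Balogh, Morris and Samotij [2, §2.4]. It quotes the supersaturation lemma, passes to a subhypergraph whose maximum degree is comparable to its average degree, checks a codegree condition, and iterates a quoted container lemma. The container lemma now has short proofs [4, 8], but using them leaves the other steps in place.

**What is new.** We prove the following from first principles.

**Theorem.** $\alpha(n)=O\big(n^{5/6}(\log n)^{1/6}\big)$.

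The simplification comes from never counting collinear triples. We need only that every large subset of the grid has *one* point lying on many lines that each contain two further points of the subset (Lemma 1). These lines supply disjoint pairs, so adding the pairs to a graph raises each degree by at most one. As a result, a two-rule procedure (Lemma 2) replaces the container theorem, and there are no degree or codegree hypotheses to arrange. No prime number estimates or concentration inequalities are needed either. The exponent $5/6$ is unchanged.

**Borrowed ideas.** The construction is that of [3]: take a random subset of a cubic grid, delete some points and project to the plane. Counting grid lines by their first points also appears in [3, 9]. Lemma 2 is a special-purpose container statement. Its rule (a) comes from Kleitman and Winston [7]. Storing forbidden pairs in a graph of bounded degree, and summing over small "fingerprints" $F$, are ideas from the container method [1, 10]. No result of these papers is used below.

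**Notation.** Logarithms are natural, $[m]=\{1,\dots,m\}$, and $X=[m]^3$. The letters $m,h,q,r$ denote positive integers.

## 2. Finding a fan

A *fan* in a set $U$ consists of a point $x\in U$, its *centre*, and a family of disjoint pairs from $U\setminus\{x\}$, each collinear with $x$.

**Lemma 1.** *Every $U\subseteq X$ with $|U|\ge 12hm^2$ contains a fan with at least $h^3/4$ pairs.*

*Proof.* At least $h^3-\sum_{g\ge2}(h/g)^3\ge h^3/2$ vectors $v\in[h]^3$ have coordinates with greatest common divisor $1$. No two of them are parallel.

Fix such a $v$. Each line parallel to $v$ that meets $X$ contains a point $x\in X$ with $x-v\notin X$, and some coordinate of this point is at most $h$. So there are at most $3hm^2$ such lines. Those containing at most two points of $U$ cover at most $6hm^2\le |U|/2$ points of $U$. Hence, for at least half of the points $x\in U$, the line through $x$ parallel to $v$ contains two other points of $U$.

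By averaging, some $x\in U$ has this property for at least $h^3/4$ of the vectors $v$. The corresponding lines meet only at $x$, so they give the required fan. ∎

## 3. Counting free sets

The next lemma says that a few points of a free set confine all its other points to a small set.

**Lemma 2.** *Fix $r$ and $C\subseteq X$. One can assign to each $F\subseteq C$ a set $U(F)\subseteq C$ of at most $12r^2m^2$ points, so that every free $I\subseteq C$ has a subset $F$ with*
$$|F|\le 9|C|/r^3\qquad\text{and}\qquad I\setminus F\subseteq U(F).$$

*Proof.* Put $\Delta=r^3$. Given any $I\subseteq C$, start with $U=C$ and the edgeless graph $G$ on $U$. While $|U|>12r^2m^2$, do the following, making all choices by a fixed rule that depends only on $U$ and $G$.

* **(a)** If $G$ has a vertex $x$ of degree $\Delta$, ask whether $x\in I$. If so, remove the $\Delta$ neighbours of $x$ from $U$.
* **(b)** Otherwise, take a fan in $U$ with at least $\Delta^2/4$ pairs (Lemma 1 with $h=r^2$), and ask whether its centre $x$ is in $I$. If so, make all its pairs edges of $G$.

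In both cases, whatever the answer, finish the step by removing $x$ from $U$. An edge disappears when one of its ends is removed.

Let $U(I)$ be the final set $U$, and let $F\subseteq I$ be the set of points for which the answer was yes. Running the procedure on $F$ instead of $I$ gives the same questions and answers, so $U(F)=U(I)$.

Now suppose that $I$ is free. Every edge of $G$ is collinear with a third point that lies in $I$, so no edge has both ends in $I$. Thus the neighbours removed in (a) are not in $I$, and $I\setminus F\subseteq U(F)$.

It remains to bound $|F|$. Each yes in (a) removes at least $\Delta$ points, so there are at most $|C|/\Delta$ of these.

To handle (b), note that no degree ever exceeds $\Delta$: edges are added only when all degrees are below $\Delta$, and the added edges are disjoint. So each point has at most $\Delta$ edges when it is removed or when the procedure stops. Hence at most $\Delta|C|$ different pairs are ever edges. Each pair is added at most twice, because the centres that add it are distinct points of $I$ on the line through that pair. The number of yeses in (b) is therefore at most
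$$\frac{2\Delta|C|}{\Delta^2/4}=\frac{8|C|}{\Delta}.$$
Altogether $|F|\le 9|C|/\Delta$. ∎

Applying Lemma 2 with $r=q,2q,4q,\dots$ gives a weighted count of all free sets.

**Lemma 3.** *For all $m$ and $q$,*
$$\sum_{I\subseteq X\text{ free}} q^{-3|I|}\le e^{2000m^2/q}.$$

*Proof.* For $C\subseteq X$, let $w(C)$ be the sum of $q^{-3|I|}$ over all free $I\subseteq C$. Let $W_i$ be the maximum of $w(C)$ over all $C\subseteq X$ with $|C|\le 12(2^iq)^2m^2$. Then $W_i=w(X)$ for large $i$. Summing over all subsets, free or not, gives
$$W_0\le(1+q^{-3})^{12q^2m^2}\le e^{12m^2/q}.$$

Fix $i\ge0$, put $r=2^iq$, and let $C$ attain $W_{i+1}$. Then $|C|\le48r^2m^2$. By Lemma 2, every free subset of $C$ is the disjoint union of a set $F$ of size at most $s=432m^2/r$ and a free subset of $U(F)$. Since $w(U(F))\le W_i$ and $q^{-3}=8^ir^{-3}$,
$$\frac{W_{i+1}}{W_i}\le\sum_{F\subseteq C,\ |F|\le s}q^{-3|F|}\le 8^{is}(1+r^{-3})^{|C|}\le\exp\Big(\frac{900i+48}{2^i}\cdot\frac{m^2}{q}\Big).$$
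Multiply these inequalities, and use $12+\sum_{i\ge0}(900i+48)2^{-i}=1908$. ∎

## 4. Proof of the theorem

**Collinear quadruples.** Let $x,y$ be the two outer points of a collinear quadruple in $X$, and let $g$ be the greatest common divisor of the coordinates of $y-x$. Exactly $g-1$ lattice points lie strictly between $x$ and $y$. So $3\le g\le m$, and there are at most $g^2/2$ choices for the inner pair. Given $x$ and $g$, there are at most $\lceil m/g\rceil^3\le(2m/g)^3$ choices for $y$, since $y\equiv x\pmod g$. The number of collinear quadruples in $X$ is therefore at most
$$m^3\sum_{g=3}^m\Big(\frac{2m}{g}\Big)^3\frac{g^2}{2}\le4m^6\log m.$$

**The random set.** Let $n$ be large, and put
$$m=\big\lceil3n^{1/2}(\log n)^{1/6}\big\rceil,\qquad q=\big\lceil(m^3\log n)^{1/9}\big\rceil,\qquad p=\frac1{eq^3},\qquad k=\Big\lceil\frac{2000m^2}{q}\Big\rceil.$$
Then $m\le n$ and
$$pm^3=\Big(\frac9e+o(1)\Big)n\ge3n,\qquad k=O\big(n^{5/6}(\log n)^{1/6}\big).$$

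Form $R\subseteq X$ by keeping each point independently with probability $p$. Since $q^9\ge m^3\log m$, the expected number of collinear quadruples in $R$ is at most
$$4p^4m^6\log m\le 4e^{-3}pm^3\le pm^3/2.$$
By Lemma 3, the expected number of free $k$-element subsets of $R$ is
$$\sum_{I\subseteq X\text{ free},\ |I|=k}p^k\le e^{-k}\sum_{I\subseteq X\text{ free}}q^{-3|I|}\le1.$$

Delete one point from each collinear quadruple of $R$ and one from each free $k$-element subset of $R$. The expected number of remaining points is at least $pm^3/2-1\ge n$. So for some outcome at least $n$ points remain; let $S$ consist of $n$ of them. No four points of $S$ are collinear, and any $k$ points of $S$ include three collinear points.

**Projection.** Project $S$ to a plane along a direction that is parallel to none of the finitely many lines and planes spanned by points of $S$. The projection is injective on $S$, and three points of $S$ are collinear if and only if their images are. The image is a planar set of $n$ points with no four collinear and no free subset of size $k$. Hence
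$$\alpha(n)<k=O\big(n^{5/6}(\log n)^{1/6}\big).\qquad ∎$$
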